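\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Cot}{\mathrm{Cot}}
\newcommand{\Reg}{\mathrm{Reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
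\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Flat-balanced rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D40, 16E30, 16E50, 16L30, 18G25}
\keywords{balanced pair, flat cover, left perfect ring, von Neumann regular element, $\Sigma$-cotorsion module}

\begin{abstract}
We determine all rings over which the flat left modules form the left part of a balanced pair, and we call them left flat-balanced. They are the rings that become left perfect after factoring out the ideal generated by all right ideals consisting of von Neumann regular elements. The same condition characterizes the rings over which direct sums of flat covers are flat covers, and the rings over which every flat cover has a superfluous kernel. The problem had been settled for left Noetherian rings and, more generally, for left weakly $\Sigma$-cotorsion rings. We also solve it for quasi-compact semi-separated schemes, and we show that, for a large family of cotorsion pairs, balance is equivalent to the preservation of covers by direct sums.
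\end{abstract}

\maketitle

\section{Introduction}

Bass proved in 1960 that all left modules over a ring $R$ have projective covers precisely when all flat left modules are projective, and he described these left perfect rings by the descending chain condition on principal right ideals \cite{Bass}. Flat covers, in contrast, exist over every ring, by the theorem of Bican, El Bashir and Enochs \cite{BEE}. They provide minimal flat resolutions, and hence derived functors of $\Hom$ in the first variable, over any ring.

The ordinary functors $\Ext^n$ can be computed in either variable. One may ask when the same is true of their flat analogues, that is, when the class $\Flat$ of flat left modules is the left part of a \emph{balanced pair}. This is the problem of flat balance. Enochs discovered that balance can fail, in the setting of commutative Noetherian rings \cite[Theorem 4.1]{Enochs}. Estrada, P\'erez and Zhu then proved that a left Noetherian ring has flat balance if and only if it is left perfect \cite[Theorem 5.2]{EPZ}. Their argument only requires direct sums of injective modules to be cotorsion, and it concludes with the theorem of Guil Asensio and Herzog that $\Sigma$-cotorsion rings are perfect \cite{GH}. Cort\'es-Izurdiaga, Estrada and Fresneda \cite{CEF} recently studied the rings satisfying this requirement, under the name of \emph{left weakly $\Sigma$-cotorsion rings}, and found examples that are neither Noetherian nor perfect. To our knowledge, this is the largest class of rings for which the problem has been treated.

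The aim of this paper is to solve the problem for all rings. Perfectness cannot be the answer in general, because over a von Neumann regular ring every module is flat and balance is trivial. The answer is a one-sided combination of perfectness and regularity. Call a right ideal \emph{regular} if $a\in aRa$ for each of its elements $a$, and let $\rho(R)$ be the two-sided ideal generated by the regular right ideals. Our main result is Theorem \ref{thm:main}.

\medskip\par\noindent
\textbf{Characterizing flat balance.}
For any ring $R$, the following conditions on left $R$-modules are equivalent:
\begin{enumerate}
\item $\Flat$ is the left part of a balanced pair.
\item Every direct sum of flat covers is a flat cover.
\item Every direct limit of flat covers is a flat cover.
\item The kernel of every flat cover is $\Sigma$-cotorsion.
\item The kernel of every flat cover is a superfluous submodule.
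\item Every countable direct sum of flat covers is a flat precover.
\item $R/\rho(R)$ is left perfect.
\end{enumerate}
\medskip

We call such a ring \emph{left flat-balanced}. The theorem also describes its flat covers and the right part of the balanced pair.

Conditions (2) and (5) have their own history. Direct sums of covers are studied in \cite[Section 1.4]{Xu} and \cite[Section 5.5]{EJ}. Amini, Amini, Ershad and Sharif \cite{AAES} considered the rings over which every module is a quotient of a flat module by a superfluous submodule. Aydo\u{g}du and Herbera \cite{AH} answered a question of theirs by constructing semiprimitive, non-regular rings that satisfy (5). The theorem identifies all rings with that property. In the proof, the injective modules, which drive the argument of \cite{EPZ}, are replaced by the kernels of flat covers. Balance forces these kernels to be $\Sigma$-cotorsion over any ring, and $\rho(R)$ turns out to be the square of the annihilator of one of them.

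The equivalence of (1) and (2) is not special to flat modules. In Theorem \ref{thm:general} we obtain the following criterion. Over a ring that is coherent on both sides, it applies to the modules of flat dimension at most $n$ and to the Gorenstein flat modules.

\medskip\par\noindent
\textbf{Characterizing balance for cotorsion pairs.}
Let $(\A,\B)$ be a complete hereditary cotorsion pair. Suppose that $\A$ is closed under direct limits and that each of its members is a direct limit of countably presented members. Then the following are equivalent:
\begin{enumerate}
\item $\A$ is the left part of a balanced pair.
\item Every direct sum of $\A$-covers is an $\A$-cover.
\item If $K$ is the kernel of an $\A$-cover, then all direct sums of copies of $K$ belong to $\B$.
\item The kernels of all $\A$-covers lie in a definable subclass of $\B$.
\end{enumerate}
\medskip

We end with consequences and examples. A left flat-balanced ring without infinite sets of orthogonal idempotents is left perfect (Corollary \ref{cor:Ifinite}). This contains the results on rings quoted above, and it also covers all semilocal rings and all domains. A commutative ring is flat-balanced if and only if its localizations at maximal ideals are perfect and all but finitely many are fields (Corollary \ref{cor:comm}). A quasi-compact semi-separated scheme with flat balance is affine (Corollary \ref{cor:schemes}). Finally, we determine the flat-balanced triangular matrix rings. They show that flat balance is not left-right symmetric, even when the Jacobson radical has square zero.

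\section{Preliminaries}

Rings are associative with identity, and modules are left modules. We write $E(M)$ for the injective envelope of $M$ and $J(R)$ for the Jacobson radical of $R$. A module $C$ is \emph{cotorsion} if $\Ext^1_R(F,C)=0$ for all flat $F$, and \emph{$\Sigma$-cotorsion} if all direct sums of copies of $C$ are cotorsion. The class of cotorsion modules is denoted by $\Cot$. We refer to \cite{GT} for cotorsion pairs. Recall that a cotorsion pair $(\A,\B)$ is \emph{hereditary} when $\B$ is closed under cokernels of monomorphisms.

A map $\varphi\colon A\to N$ with $A\in\A$ is an \emph{$\A$-precover} if every map from a member of $\A$ to $N$ factors through $\varphi$. It is an \emph{$\A$-cover} if, in addition, each endomorphism $h$ of $A$ with $\varphi h=\varphi$ is an automorphism. Preenvelopes are defined dually. If $(\A,\B)$ is a complete cotorsion pair and $\A$ is closed under direct limits, then every module has an $\A$-cover. This is the case for $(\Flat,\Cot)$ \cite{BEE}. The following facts hold for every cotorsion pair $(\A,\B)$ with $\A$ covering; see \cite[Sections 1.2 and 2.1]{Xu}.
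\begin{enumerate}[label=(C\arabic*)]
\item Covers are unique up to isomorphism, and finite direct sums of covers are covers.
\item If $\varphi\colon A\to N$ is a precover, then $A=A'\oplus A''$, where $A''\subseteq\Ker\varphi$ and $\varphi|_{A'}$ is a cover.
\item Covers are surjective and their kernels belong to $\B$. Conversely, a surjection $A\to N$ with $A\in\A$ and kernel in $\B$ is a precover.
\end{enumerate}

A pair of classes $(\A,\cL)$ is \emph{balanced} if $\A$ is precovering, $\cL$ is preenveloping, and for every module $M$ there are complexes
\[
\cdots\longrightarrow A_1\longrightarrow A_0\longrightarrow M\longrightarrow 0
\quad\text{and}\quad
0\longrightarrow M\longrightarrow L^0\longrightarrow L^1\longrightarrow\cdots,
\]
with $A_i\in\A$ and $L^i\in\cL$, which become exact under $\Hom_R(A,-)$ and under $\Hom_R(-,L)$ for all $A\in\A$ and $L\in\cL$. See \cite{Chen}, \cite{EPZ} and \cite[Section 8.2]{EJ}.

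The next two paragraphs are needed only for Theorem \ref{thm:general}. A class is \emph{definable} if it is closed under products, direct limits and pure submodules. Such a class is determined by a set of pairs of pp-formulas \cite[Section 3.4]{Prest}, and it is covering \cite[Theorem 2.5]{HJ}. We write $\langle K\rangle$ for the definable closure of a module $K$, and $\mathrm{Cogen}_*(K)$ for the class of pure submodules of products of copies of $K$. Every member of $\langle K\rangle$ is the cokernel of a monomorphism between members of $\mathrm{Cogen}_*(K)$.

For a regular uncountable cardinal $\lambda$, a directed system is \emph{$\lambda$-continuous} if each chain of length $<\lambda$ in its index set has a supremum, and the module at the supremum is the direct limit of the chain. We use the following result of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Proposition 3.2]{SS}.
\begin{enumerate}[label=(S)]
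\item Let $A$ and $K$ be modules. Suppose that, for every cardinal $\kappa$ and every regular uncountable $\lambda$, the module $A$ is the direct limit of a $\lambda$-continuous system of $<\lambda$-presented modules $A'$ with $\Ext^1_R(A',K^{(\kappa)})=0$. Then $\Ext^1_R(A,X)=0$ for all $X\in\mathrm{Cogen}_*(K)$.
\end{enumerate}

We finish with perfect rings. By \cite[Theorem P]{Bass}, each of the following is equivalent to $R$ being left perfect: all flat modules are projective; $R$ has the descending chain condition on principal right ideals. In that case $R/J(R)$ is semisimple and $J(R)M\neq M$ for every nonzero module $M$.

\begin{lemma}\label{lem:perfect}
Let $\fa$ and $\fb$ be ideals of $R$ such that $R/\fa$ and $R/\fb$ are left perfect. Then:
\begin{enumerate}
\item Every $R$-module annihilated by $\fa$ is cotorsion.
\item $R/\fa\fb$ is left perfect.
\end{enumerate}
\end{lemma}

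\begin{proof}
(1) Let $0\to X\to Y\to F\to 0$ be exact, with $\fa X=0$ and $F$ flat. Then $0\to X\to Y/\fa Y\to F/\fa F\to 0$ is exact. It splits, because $F/\fa F$ is flat, hence projective, over $R/\fa$. This gives a retraction $Y\to X$.

(2) We may assume that $\fa\fb=0$. For any module $M$, both $\fb M$ and $M/\fb M$ are cotorsion by (1). So every module is cotorsion, and every flat module is projective.
\end{proof}

\section{Balanced pairs and direct sums of covers}\label{sec:general}

In this section $(\A,\B)$ is a cotorsion pair such that every module has an $\A$-cover. Covers and precovers are taken with respect to $\A$.

\begin{definition}
A monomorphism $u\colon X\to Y$ is an \emph{$\A$-monomorphism} if $\Hom_R(A,Y)\to\Hom_R(A,Y/X)$ is surjective for all $A\in\A$. Equivalently, $\Ext^1_R(A,u)$ is injective for all $A\in\A$. A module $L$ is \emph{relatively injective} if $\Hom_R(u,L)$ is surjective for every $\A$-monomorphism $u$.
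\end{definition}

The first description shows that $\A$-monomorphisms are stable under pushouts. The second shows that they are stable under composition, that $u$ is an $\A$-monomorphism whenever some composite $vu$ is one, and that every monomorphism with domain in $\B$ is an $\A$-monomorphism.

\begin{lemma}\label{lem:pushout}
\begin{enumerate}
\item Let $u\colon X\to Y$ be an $\A$-monomorphism, and let $0\to K\to A\to Y/X\to 0$ be exact with $A\in\A$. Then $u$ is a pushout of $K\to A$ along some map $K\to X$.
\item A module $L$ is relatively injective if and only if every map $B\to L$ with $B\in\B$ factors through an injective module.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift $A\to Y/X$ to $Y$ and restrict the lifting to $K$. For (2), the condition is necessary because $B\to E(B)$ is an $\A$-monomorphism. If it holds and $K$ is the kernel of a cover $A\to N$, then $K\in\B$, so every map $K\to L$ extends to $A$. By (1), $L$ is relatively injective.
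\end{proof}

The next lemma is a convenient form of the usual description of balanced pairs; compare \cite[Proposition 2.2]{Chen}.

\begin{lemma}\label{lem:enough}
The class $\A$ is the left part of a balanced pair if and only if every module admits an $\A$-monomorphism into a relatively injective module. In this case, direct sums of $\A$-monomorphisms are $\A$-monomorphisms.
\end{lemma}

\begin{proof}
Let $(\A,\cL)$ be balanced. The two complexes in the definition are exact, since $\A$ contains a generator. Take the first complex for a module $N$, and put $K=\Ker(A_0\to N)$. Its exactness under $\Hom_R(-,L)$ shows that every map $K\to L$ with $L\in\cL$ extends to $A_0$. By Lemma \ref{lem:pushout}(1), all members of $\cL$ are relatively injective. In the second complex we have $L^0/M\cong\Ker(L^1\to L^2)$, so its exactness under $\Hom_R(A,-)$ shows that $M\to L^0$ is an $\A$-monomorphism.

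Conversely, let $\cL$ be the class of relatively injective modules. An $\A$-monomorphism $M\to L$ with $L\in\cL$ is an $\cL$-preenvelope. We obtain the second complex by iterating such maps, and the first one by iterating covers. Both are spliced from short exact sequences given by $\A$-monomorphisms, so they have the required exactness.

Finally, let $u_i\colon X_i\to Y_i$ be $\A$-monomorphisms, and choose an $\A$-monomorphism $w\colon\bigoplus X_i\to L$ with $L$ relatively injective. Each $w|_{X_i}$ extends to $Y_i$. Thus $w$ factors through $\bigoplus u_i$, which is therefore an $\A$-monomorphism.
\end{proof}

We now observe that a direct sum of covers can only fail to be a cover by failing to be a precover; compare \cite[Section 1.4]{Xu}.

\begin{lemma}\label{lem:sum}
Let $\varphi_i\colon A_i\to N_i$, $i\in I$, be covers. If $\varphi=\bigoplus\varphi_i$ is a precover, then it is a cover. In particular, $\bigoplus\Ker\varphi_i\in\B$.
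\end{lemma}

\begin{proof}
Decompose $A=\bigoplus A_i=A'\oplus A''$ as in (C2), and let $\pi\colon A\to A$ be the projection onto $A''$, so that $\varphi\pi=0$. Let $x\in A''$. There is a finite set $T\subseteq I$ with $x\in A_T=\bigoplus_{i\in T}A_i$. Let $\iota\colon A_T\to A$ and $p\colon A\to A_T$ be the canonical maps, and put $\varphi_T=\bigoplus_{i\in T}\varphi_i$. Since $\varphi_Tp$ factors through $\varphi$, we have $\varphi_T(1-p\pi\iota)=\varphi_T$. By (C1), $1-p\pi\iota$ is an automorphism. It annihilates $x$, so $x=0$. Hence $A''=0$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Consider the following statements:
\begin{enumerate}
\item $\A$ is the left part of a balanced pair.
\item Every direct sum of covers is a cover.
\item If $K$ is the kernel of a cover, then $K^{(I)}\in\B$ for every set $I$.
\end{enumerate}
Then (1)$\Rightarrow$(2)$\Leftrightarrow$(3).
\end{proposition}

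\begin{proof}
Let $\varphi_i\colon A_i\to N_i$, $i\in I$, be covers with kernels $K_i$. Under (1), Lemma \ref{lem:enough} shows that $\bigoplus K_i\to\bigoplus A_i$ is an $\A$-monomorphism. This means that $\bigoplus\varphi_i$ is a precover, and Lemma \ref{lem:sum} gives (2). The implication (2)$\Rightarrow$(3) follows from (C3).

Assume (3), and let $K$ be the kernel of a cover of $\bigoplus N_i$. By (C1), each $K_i$ is isomorphic to a direct summand of $K$. So $\bigoplus K_i$ is a direct summand of $K^{(I)}$ and belongs to $\B$. Now (C3) and Lemma \ref{lem:sum} give (2).
\end{proof}

We next prove a converse. Its last two steps adapt Neeman's construction of an idempotent from two successive precovers \cite{Neeman}, and Freyd's splitting of idempotents by means of countable powers \cite{Freyd}.

\begin{theorem}\label{thm:general}
Suppose that $(\A,\B)$ is hereditary, that $\A$ is closed under direct limits, and that every module in $\A$ is a direct limit of countably presented modules in $\A$. Then statements (1)--(3) of Proposition \ref{prop:necessary} are equivalent to each other and to:
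\begin{enumerate}[start=4]
\item There is a definable class $\D\subseteq\B$ containing the kernels of all covers.
\end{enumerate}
\end{theorem}

\begin{proof}
We first deduce (4) from (2) and (3). Since pairs of pp-formulas form a set, there is a set of kernels of covers whose definable closure contains all such kernels. Their direct sum $K$ is the kernel of a cover by (2). Put $\D=\langle K\rangle$.

Let $A\in\A$, and write $A=\varinjlim_{i\in I}A_i$ with $A_i\in\A$ countably presented. For a regular uncountable $\lambda$, the direct limits over the directed subsets of $I$ of cardinality $<\lambda$ form a $\lambda$-continuous system of $<\lambda$-presented modules in $\A$, with limit $A$. By (3) and (S), $\Ext^1_R(A,-)$ vanishes on $\mathrm{Cogen}_*(K)$. Hence $\mathrm{Cogen}_*(K)\subseteq\B$, and $\D\subseteq\B$ because the pair is hereditary.

It remains to prove (4)$\Rightarrow$(1). Call a map $h\colon X\to Y$ \emph{negligible} if $hf$ factors through an injective module for every $f\colon B\to X$ with $B\in\B$. The negligible maps form an ideal, which is closed under direct products of maps and contains the maps factoring through injective modules. By Lemma \ref{lem:pushout}(2), $L$ is relatively injective if and only if $1_L$ is negligible.

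\emph{Step 1.} Given $M$, take a $\D$-precover $g\colon D\to M$, and let $i_M\colon M\to M^\sharp$ be the pushout of $D\to E(D)$ along $g$. This is an $\A$-monomorphism whose cokernel $E(D)/D$ lies in $\B$.

We claim that $i_M$ factors through every $\A$-monomorphism $u\colon M\to Y$. Indeed, $u$ is a pushout of $K'\to A$ along some $f\colon K'\to M$, where $K'$ is the kernel of a cover $A\to Y/M$. Since $K'\in\D$, we can write $f=gf'$, and $f'$ extends to a map $A\to E(D)$. The composite $A\to E(D)\to M^\sharp$ agrees with $i_Mf$ on $K'$, so the pushout property gives $p\colon Y\to M^\sharp$ with $pu=i_M$. Given $f\colon B\to M$ with $B\in\B$, apply the claim to the pushout of $B\to E(B)$ along $f$. It follows that $i_Mf$ factors through $E(B)$. Thus $i_M$ is negligible.

\emph{Step 2.} Put $i=i_M$, $X=(M^\sharp)^\sharp$, $j=i_{M^\sharp}\colon M^\sharp\to X$ and $u=ji$. As $u$ is an $\A$-monomorphism, there is $p\colon X\to M^\sharp$ with $pu=i$. Then $1-pj$ factors through $M^\sharp/M\in\B$, so $j(1-pj)$ factors through an injective module. The endomorphism $\varepsilon=jp$ of $X$ is negligible, it satisfies $\varepsilon u=u$, and $\varepsilon-\varepsilon^2=j(1-pj)p$ factors through an injective module.

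\emph{Step 3.} Define endomorphisms of $P=X^{\N}$ by
\[
\Phi(x)_n=x_n-\varepsilon x_{n+1},\qquad \Psi(x)_n=x_n-\varepsilon\sum_{k\leq n}x_k .
\]
Then $(x-\Phi\Psi x)_n=(\varepsilon-\varepsilon^2)\sum_{k\leq n+1}x_k$. Products of injective modules are injective, so $1-\Phi\Psi=\gamma\beta$ for some $\beta\colon P\to E$ and $\gamma\colon E\to P$ with $E$ injective. Hence $(\Phi,\gamma)\colon P\oplus E\to P$ is a split epimorphism. Let $L$ be its kernel, and let $v\colon L\to P$ and $w\colon L\to E$ be the components of the inclusion. We have $v=\varepsilon^{\N}\sigma v-\gamma w$, where $\sigma$ is the shift of $P$. So $v$ and $w$ are negligible. Since the inclusion splits, $1_L$ is negligible, and $L$ is relatively injective.

Finally, $m\mapsto((um,um,\dots),0)$ takes values in $L$, because $\varepsilon u=u$. Its composite with a coordinate projection is $u$, so it is an $\A$-monomorphism. Lemma \ref{lem:enough} gives (1).
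\end{proof}

\begin{remark}
\begin{enumerate}
\item The hypotheses of Theorem \ref{thm:general} hold for flat modules over any ring. The modules of flat dimension at most $n$ and the Gorenstein flat modules are also left classes of complete hereditary cotorsion pairs, and they are closed under direct limits; see \cite[Chapter 8]{GT} and \cite[Corollary 4.12]{SS}. Positselski \cite{Pos} proved that they satisfy the remaining hypothesis if $R$ is countably coherent on both sides, in particular if $R$ is countable or coherent on both sides.
\item Suppose that direct sums of injective modules belong to $\B$, for instance that $R$ is left Noetherian. By \cite[Lemma 5.1(1)]{EPZ}, if $\A$ is the left part of a balanced pair, then $\B$ is closed under direct sums. Under its hypotheses, Theorem \ref{thm:general} supplies the converse.
\end{enumerate}
\end{remark}

\section{Regular right ideals}

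In this section we relate the ideal $\rho(R)$ to flat covers. The ring $R$ is arbitrary.

\begin{definition}
A right ideal is \emph{regular} if $a\in aRa$ for each of its elements $a$. We denote by $\Reg(R)$ the set of idempotents $e$ such that $eR$ is regular, and by $\rho(R)$ the two-sided ideal generated by all regular right ideals.
\end{definition}

If $a=aba$, then $ab$ is an idempotent with $abR=aR$. Hence $\rho(R)$ is generated by $\Reg(R)$, and in particular $\rho(R)^2=\rho(R)$. It contains the maximal regular ideal of Brown and McCoy \cite{BM}, but it need not consist of regular elements (Example \ref{ex:triangular}).

\begin{lemma}\label{lem:kills}
If $\varphi\colon G\to N$ is a flat cover with kernel $K$, then $\rho(R)K=0$.
\end{lemma}

\begin{proof}
Fix $e\in\Reg(R)$. It suffices to prove that $eK=0$.

First, every finitely generated right ideal inside $eR$ is generated by an idempotent. The argument is the usual one for regular rings. If $f\in eR$ is idempotent and $r\in eR$, then $(1-f)r\in eR$, so $(1-f)rR=gR$ for an idempotent $g$ with $fg=0$. Then $fR+rR$ is generated by the idempotent $f+g-gf$.

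Next, let $y=(r_1,\dots,r_n)\in R^n$ with all $r_k\in eR$. Write $\sum r_kR=fR$ with $f=\sum r_ks_k$ idempotent. Since $fy=y$, the map $(v_k)\mapsto(\sum v_ks_k)y$ is a retraction of $R^n$ onto $Ry$. So $R^n/Ry$ is projective.

Now let $x\in eK$, and write $G=\varinjlim F_i$ with $F_i$ free of finite rank. Choose $x_i\in eF_i$ mapping to $x$, and let $x_j\in eF_j$ be its image for $j\geq i$. Then $G/Rx=\varinjlim_{j\geq i}F_j/Rx_j$ is flat. The map $G/Rx\to N$ induced by $\varphi$ therefore lifts to $G$. The composite $G\to G/Rx\to G$ is an automorphism, because $\varphi$ is a cover. Hence $x=0$.
\end{proof}

For the opposite direction we need to produce idempotents. This is done by the next lemma, which ends with the trick of Brown and McCoy \cite{BM} for recognizing regular elements.

\begin{lemma}\label{lem:idempotents}
Let $\fc$ be an ideal of $R$ such that
\begin{equation}\label{eq:star}
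ad\in adRd\qquad\text{for all }a\in\fc\text{ and }d\in R.
\end{equation}
Then every idempotent of $\fc$ belongs to $\Reg(R)$. Moreover, given $x_1,\dots,x_n\in\fc^2$, there is an idempotent $e\in\fc$ with $x_ie=x_i$ for all $i$. In particular, $\fc^2\subseteq\rho(R)$.
\end{lemma}

\begin{proof}
If $e\in\fc$ is idempotent and $d\in eR$, then $d=ed\in edRd=dRd$. This proves the first assertion.

For the second, we may assume that $x_i=a_ib_i$ with $a_i,b_i\in\fc$. We first find, by induction on $n$, an element $y\in\fc$ with $x_i(1-y)=0$ for all $i$. Suppose that $y'\in\fc$ works for $i<n$, where $y'=0$ if $n=1$. Put $d=b_n(1-y')\in\fc$. By \eqref{eq:star}, $a_nd(1-sd)=0$ for some $s\in R$, and we define $y$ by $1-y=(1-y')(1-sd)$.

Put $z=1-y$. By \eqref{eq:star}, $yz=yztz$ for some $t\in R$. Since $y$ and $z$ commute,
\[
z=z^2+yz=z(1+yt)z .
\]
Hence $e=1-z(1+yt)$ is idempotent. It belongs to $\fc$, and $x_ie=x_i$ because $x_iz=0$.
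\end{proof}

\begin{lemma}\label{lem:flat}
Let $M'\subseteq M$ be modules, let $G$ be flat, and let $\psi\colon G\to M/M'$ be a homomorphism. Suppose that $\psi(g)=m+M'$ and $cg=0$, where $g\in G$, $m\in M$ and $c\in R$. Then $cm\in cM'$.
\end{lemma}

\begin{proof}
By flatness, $g=\sum b_ig_i$ with $g_i\in G$ and $cb_i=0$. Write $\psi(g_i)=m_i+M'$. Then $m'=m-\sum b_im_i$ lies in $M'$, and $cm'=cm$.
\end{proof}

\begin{proposition}\label{prop:rho}
Let $K$ be the kernel of a flat cover $G\to\bigoplus_{d\in R}R/Rd$, and put $\fa=\ann_R(K)$. Then
\[
\rho(R)=\fa^2 .
\]
Moreover, $\rho(R)$ satisfies \eqref{eq:star}.
\end{proposition}

\begin{proof}
Let $a\in\fa$ and $d\in R$. Choose $g\in G$ mapping to the generator $1+Rd$ of the summand indexed by $d$. Then $dg\in K$, so $adg=0$. Lemma \ref{lem:flat}, applied to $G\to R/Rd$ with $m=1$ and $c=ad$, gives $ad\in adRd$. Thus $\fa$ satisfies \eqref{eq:star}, and $\fa^2\subseteq\rho(R)$ by Lemma \ref{lem:idempotents}. By Lemma \ref{lem:kills}, $\rho(R)\subseteq\fa$. So $\rho(R)$ satisfies \eqref{eq:star}, and $\rho(R)=\rho(R)^2\subseteq\fa^2$.
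\end{proof}

\section{Flat-balanced rings}

We now apply Section \ref{sec:general} to the cotorsion pair $(\Flat,\Cot)$; Theorem \ref{thm:general} will not be needed. We abbreviate $\rho=\rho(R)$, and for a module $M$ we put $t(M)=\{m\in M\mid\rho m=0\}$. Since $\rho=\rho^2$, we have $t(M/t(M))=0$.

\begin{theorem}\label{thm:main}
For any ring $R$, the following statements are equivalent:
\begin{enumerate}
\item $\Flat$ is the left part of a balanced pair.
\item Every direct sum of flat covers is a flat cover.
\item Every direct limit of flat covers is a flat cover.
\item The kernel of every flat cover is $\Sigma$-cotorsion.
\item The kernel of every flat cover $G\to N$ is superfluous in $G$.
\item Every countable direct sum of flat covers is a flat precover.
\item $R/\rho$ is left perfect.
\end{enumerate}
If they hold, and $J\supseteq\rho$ is the ideal with $J/\rho=J(R/\rho)$, then:
\begin{enumerate}[label=(\alph*)]
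\item A surjection $G\to N$ with $G$ flat is a flat cover if and only if its kernel $K$ satisfies $\rho K=0$ and $K\subseteq JG$.
\item The relatively injective modules, which form the right part of a balanced pair with $\Flat$, are the modules $E\oplus L$ with $E$ injective and $t(L)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:necessary} gives (1)$\Rightarrow$(2)$\Leftrightarrow$(4), and (2)$\Rightarrow$(6) is clear.

\smallskip\noindent
(6)$\Rightarrow$(7). Let $K$ and $\fa$ be as in Proposition \ref{prop:rho}. By that proposition and Lemma \ref{lem:perfect}(2), it is enough to show that $R/\fa$ is left perfect. Fix a sequence $a_1,a_2,\dots$ in $R$, and write $a_{[m,n]}=a_ma_{m+1}\cdots a_n$, with $a_{[m,m-1]}=1$. We must show that the chain of right ideals $a_{[1,n]}R+\fa$ is eventually constant.

Let $F$ be the module with generators $x_1,x_2,\dots$ and relations $x_n=a_nx_{n+1}$. It is the direct limit of copies of $R$ along right multiplication by the $a_n$. So $F$ is flat, and $cx_m=0$ if and only if $ca_{[m,k]}=0$ for all large $k$.

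Take flat covers $\varphi_m\colon G_m\to F/Rx_m$. The submodules $Rx_m$ increase to $F$, so the quotient maps define a homomorphism $F\to\bigoplus_mF/Rx_m$. By (6), it lifts to a homomorphism $(\psi_m)\colon F\to\bigoplus_mG_m$. Fix $m$ with $\psi_m(x_1)=0$. For $n\geq m$, the element $\psi_m(x_{n+1})$ is annihilated by $a_{[1,n]}$ and is mapped by $\varphi_m$ to $x_{n+1}+Rx_m$. Lemma \ref{lem:flat} gives $b_n\in R$ with
\[
a_{[1,m-1]}x_m=x_1=a_{[1,n]}x_{n+1}=a_{[1,n]}b_nx_m .
\]
Therefore, for each $n\geq m$,
\begin{equation}\label{eq:AR}
\bigl(a_{[1,m-1]}-a_{[1,n]}b_n\bigr)\,a_{[m,k]}=0\qquad\text{for all large }k .
\end{equation}

The bound on $k$ in \eqref{eq:AR} depends on $n$. We remove this dependence modulo $\fa$ by showing that the chain of subgroups $a_{[m,n]}K$ is eventually constant. The argument is the classical one of Bass; see also \cite{GH}. By (6) and Lemma \ref{lem:sum}, $K^{(\N)}$ is cotorsion, so $\Ext^1_R(F,K^{(\N)})=0$. The defining relations of $F$ are linearly independent. Hence every system
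\[
z_n-a_nz_{n+1}=y_n\qquad(n\geq m)
\]
with $y_n\in K^{(\N)}$ has a solution in $K^{(\N)}$. For $n\geq m$, choose $v_n\in K$ with $a_{[m,n-1]}v_n\notin a_{[m,n]}K$ if this is possible, and put $v_n=0$ otherwise. Let $y_n$ be the element $v_n$ placed in the $n$th coordinate. A solution satisfies
\[
z_m=\sum_{j=m}^{n}a_{[m,j-1]}y_j+a_{[m,n]}z_{n+1}.
\]
For large $n$, the $n$th coordinate of $z_m$ is zero, so $a_{[m,n-1]}v_n\in a_{[m,n]}K$. By the choice of $v_n$, there is $p\geq m$ with $a_{[m,k]}K=a_{[m,p]}K$ for all $k\geq p$.

It now follows from \eqref{eq:AR} that $(a_{[1,m-1]}-a_{[1,n]}b_n)a_{[m,p]}$ annihilates $K$. In other words, $a_{[1,p]}\in a_{[1,n]}R+\fa$ for all $n\geq m$, as required.

\smallskip\noindent
(7)$\Rightarrow$(1) and (b). Let $t(L)=0$. By Lemma \ref{lem:kills}, every map from the kernel of a flat cover to $L$ is zero. So $L$ is relatively injective by Lemma \ref{lem:pushout}(1), and so is $E\oplus L$ for any injective $E$.

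For any module $M$, the submodule $t(M)$ is cotorsion by Lemma \ref{lem:perfect}(1). Hence $\Ext^1_R(F,M)\to\Ext^1_R(F,M/t(M))$ is injective for all flat $F$. It follows that
\[
M\longrightarrow E(M)\oplus M/t(M)
\]
is a $\Flat$-monomorphism into a relatively injective module, and Lemma \ref{lem:enough} gives (1). If $M$ is itself relatively injective, then the inclusion $t(M)\to M$ extends to $E(t(M))$, and the extension is necessarily injective. So $M\cong E(t(M))\oplus L$ with $t(L)=0$. This proves (b).

\smallskip\noindent
(7)$\Rightarrow$(5). Let $\varphi\colon G\to N$ be a flat cover with kernel $K$, and suppose that $K+X=G$ for a submodule $X$. The surjection $X\to N$ has kernel $K\cap X$, which is cotorsion by Lemmas \ref{lem:kills} and \ref{lem:perfect}(1). So $\varphi$ lifts to a map $G\to X$. The composite $G\to X\subseteq G$ is an automorphism, whence $X=G$.

\smallskip\noindent
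(5)$\Rightarrow$(6). Let $\varphi_n\colon G_n\to N_n$ be flat covers, and let $\varphi\colon G\to\bigoplus N_n$ be a flat cover. Choose $\theta\colon\bigoplus G_n\to G$ with $\varphi\theta=\bigoplus\varphi_n$. Since $\Ker\varphi$ is superfluous, $\theta$ is surjective. For each $r$, the composite of $\varphi$ with the projection onto $\bigoplus_{n\leq r}N_n$ lifts to a map $h\colon G\to\bigoplus_{n\leq r}G_n$. By (C1), the restriction of $h\theta$ to $\bigoplus_{n\leq r}G_n$ is an automorphism. So $\theta$ is also injective, and $\bigoplus\varphi_n$ is a flat cover.

\smallskip\noindent
(7)$\Rightarrow$(3) and (a). The kernel $K$ of a flat cover $G\to N$ satisfies $\rho K=0$ by Lemma \ref{lem:kills}. It is superfluous by (5), so its image in the semisimple module $G/JG$ is zero. Conversely, suppose that a surjection $G\to N$, with $G$ flat, has a kernel $K\subseteq JG$ with $\rho K=0$. Then $K$ is cotorsion, so the map is a precover. A direct summand $G''$ of $G$ contained in $K$ is a module over the left perfect ring $R/\rho$ with $JG''=G''$. Hence $G''=0$, and the map is a cover by (C2). This proves (a). All the conditions in (a) are preserved by direct limits, which gives (3).

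\smallskip\noindent
Finally, (3)$\Rightarrow$(2) follows from (C1), since a direct sum is the direct limit of its finite subsums.
\end{proof}

\begin{definition}
We call $R$ \emph{left flat-balanced} if the equivalent conditions of Theorem \ref{thm:main} hold.
\end{definition}

The next corollary shows that a left flat-balanced ring which is not left perfect has many idempotents.

\begin{corollary}\label{cor:Ifinite}
A ring $R$ is left perfect if and only if it is left flat-balanced and has no infinite set of nonzero orthogonal idempotents.
\end{corollary}

\begin{proof}
Only the sufficiency needs proof. The ring has the ascending chain condition on left ideals that are direct summands \cite[Proposition 6.59]{Lam}. Choose an idempotent $e\in\rho$ with $Re$ maximal. Given $x\in\rho=\rho^2$, Proposition \ref{prop:rho} and Lemma \ref{lem:idempotents} provide an idempotent $f\in\rho$ with $e,x\in Rf$. Hence $x\in Rf=Re$, and so $\rho=Re$.

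In particular $eR(1-e)=0$. Thus $\fb=(1-e)R$ is a two-sided ideal with $R/\fb\cong eRe$ and $\rho\fb=0$. Since $e\in\Reg(R)$, the ring $eRe$ is von Neumann regular. It has no infinite set of nonzero orthogonal idempotents, so it is semisimple. By Lemma \ref{lem:perfect}(2), $R$ is left perfect.
\end{proof}

\begin{remark}
Left weakly $\Sigma$-cotorsion rings have no infinite set of nonzero orthogonal idempotents \cite[Proposition 5.5(5)]{CEF}. So Corollary \ref{cor:Ifinite} recovers \cite[Theorem 5.2]{EPZ} and its extension to these rings. It also applies to semilocal rings, domains and rings of finite Goldie dimension, with no assumption on their injective modules.
\end{remark}

\begin{corollary}\label{cor:comm}
A commutative ring $R$ is flat-balanced if and only if $R_\fm$ is perfect for every maximal ideal $\fm$ and is a field for all but finitely many $\fm$. In particular, such a ring has Krull dimension at most zero.
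\end{corollary}

\begin{proof}
If $\fm\not\supseteq\rho$, then $e\notin\fm$ for some $e\in\Reg(R)$. So $R_\fm$ is a localization of the regular ring $Re$, and it is a field. If $\fm\supseteq\rho$, then $R_\fm=(R/\rho)_\fm$, because $\rho$ is generated by idempotents. A commutative perfect ring is a finite product of local perfect rings, so the condition is necessary.

Conversely, assume the condition. Every prime ideal is maximal, so $\Spec R$ is a Boolean space. Let $\fm_1,\dots,\fm_r$ be the points at which the local ring is not a field. Any other point $\fm$ has a clopen neighbourhood $\Spec Re$ avoiding them, where $e$ is idempotent. All local rings of $Re$ are fields, so $Re$ is regular and $e\in\rho\setminus\fm$. Hence $\Spec(R/\rho)\subseteq\{\fm_1,\dots,\fm_r\}$. Therefore $R/\rho$ is a finite product of quotients of the rings $R_{\fm_i}$, and it is perfect.
\end{proof}

Flat resolutions are of particular interest for quasi-coherent sheaves, where there may be no nonzero projective objects. Noetherian schemes were considered in \cite[Section 5]{EPZ}.

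\begin{corollary}\label{cor:schemes}
Let $X$ be a quasi-compact semi-separated scheme. The flat quasi-coherent sheaves form the left part of a balanced pair in $\mathrm{Qcoh}(X)$ if and only if $X$ is the spectrum of a ring as in Corollary \ref{cor:comm}.
\end{corollary}

\begin{proof}
Suppose that there is such a balanced pair. The category $\mathrm{Qcoh}(X)$ has a flat generator; see \cite{SlS}. Hence the first and last paragraphs of the proof of Lemma \ref{lem:enough} apply without change. They show that direct sums of $\Flat$-monomorphisms are $\Flat$-monomorphisms. So direct sums of flat precovers are flat precovers.

Let $j\colon U\to X$ be the inclusion of an affine open subscheme. It is a flat affine morphism. Thus $j_*$ is exact and fully faithful, and it preserves direct sums and flatness. Its left adjoint $j^*$ also preserves flatness. If $\varphi_n$ are flat covers on $U$, then each $j_*\varphi_n$ is a flat precover, by adjunction. Hence so is $j_*(\bigoplus\varphi_n)$. Testing against $j_*F$, with $F$ flat on $U$, shows that $\bigoplus\varphi_n$ is a flat precover. By Theorem \ref{thm:main}, $\mathcal{O}_X(U)$ is flat-balanced, and so $U$ is a Boolean space.

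Cover $X$ by affine open subschemes $U_1,\dots,U_r$. Each $U_i\cap U_k$ is quasi-compact, hence closed in the Hausdorff space $U_k$. So each $U_i$ is clopen in $X$. Therefore $X$ is a finite disjoint union of affine schemes, and it is affine. Corollary \ref{cor:comm} completes the proof and gives the converse.
\end{proof}

\begin{example}
Let $k$ be a field.
\begin{enumerate}
\item Let $C$ be the ring of eventually constant sequences in $k$, and let $\fm$ be the ideal of eventually zero sequences. The local rings of the trivial extension $R=C\ltimes C/\fm$ are $k$ at the isolated points of its spectrum and $k[x]/(x^2)$ at the limit point. So $R$ is flat-balanced. It is not the product of a perfect ring and a regular ring, since the limit point has no finite neighbourhood.
\item The ring $C[x]/(x^2)$ is not flat-balanced, as none of its local rings is a field. Like the ring in (1), it has a Jacobson radical of square zero and is isomorphic to $C$ modulo the radical.
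\item If $R$ has an ideal $M$ consisting of regular elements such that $R/M$ is left perfect, then $M\subseteq\rho(R)$ and $R$ is left flat-balanced. An instance, of the kind constructed in \cite{AH}, is the ring of sequences in $M_2(k)$ that are eventually equal to a constant upper triangular matrix. It is semiprimitive and not regular.
\end{enumerate}
\end{example}

\subsection{Flat-balanced triangular matrix rings}

Let $A$ and $B$ be rings, let $U$ be a $(B,A)$-bimodule, and put $T=\begin{pmatrix}A&0\\U&B\end{pmatrix}$. We regard $U$ as an ideal of $T$, with $U^2=0$ and $T/U=A\times B$.

\begin{proposition}\label{prop:triangular}
The following statements are equivalent:
\begin{enumerate}
\item $T$ is left flat-balanced.
\item $A$ and $B$ are left flat-balanced, and $B/\ann_B(U)$ is left perfect.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\fc=\rho(B)\cap\ann_B(U)$, and let $\overline{\rho}$ be the image of $\rho(T)$ in $A\times B$. We claim that
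\[
\rho(A)\times\fc^2\subseteq\overline{\rho}\subseteq\rho(A)\times\fc .
\]
Let $e\in\Reg(T)$ have image $(e_1,e_2)$. Clearly $e_1\in\Reg(A)$ and $e_2\in\Reg(B)$. The set $eU=e_2U$ consists of regular elements of $J(T)$, so it is zero. This gives the second inclusion.

For the first, note that each $e_1\in\Reg(A)$, viewed in $T$, satisfies $e_1T=e_1A$ and so belongs to $\Reg(T)$. The ideal $\fc$ satisfies \eqref{eq:star} by Proposition \ref{prop:rho}. By Lemma \ref{lem:idempotents}, $\fc^2$ lies in the ideal generated by the idempotents $f\in\fc$, and these belong to $\Reg(B)$. Since $fU=0$, we have $fT=fB$, so $f\in\Reg(T)$. This proves the claim.

We now use Lemma \ref{lem:perfect}(2) three times. As $(\rho(T)+U)^2\subseteq\rho(T)$, the ring $T/\rho(T)$ is left perfect if and only if $(A\times B)/\overline{\rho}$ is. By the claim, this holds if and only if $A/\rho(A)$ and $B/\fc$ are left perfect. Since $\rho(B)\ann_B(U)\subseteq\fc$, the ring $B/\fc$ is left perfect if and only if $B/\rho(B)$ and $B/\ann_B(U)$ are. Theorem \ref{thm:main} concludes the proof.
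\end{proof}

\begin{example}\label{ex:triangular}
Let $A$ be a von Neumann regular algebra over a field $k$, and assume that $A$ is not semisimple. Take $B=k$ and $U=A$. Then $J(T)=U$ has square zero, and $T$ is left flat-balanced by Proposition \ref{prop:triangular}. On the other hand,
\[
T^{\mathrm{op}}\cong\begin{pmatrix}k&0\\U&A^{\mathrm{op}}\end{pmatrix},
\]
where $U$ is a faithful module over the ring $A^{\mathrm{op}}$, which is not left perfect. So $T$ is not right flat-balanced.

Here $\rho(T)=A\oplus U$ contains the radical. An ideal of $T$ consisting of regular elements meets $U$ trivially, so it annihilates $U$ on both sides and must be zero. Since $T$ is not left perfect, the ideal $\rho(R)$ in Theorem \ref{thm:main} cannot be replaced by the maximal regular ideal.
\end{example}

\end{document}
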